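\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\def\zz{{\mathbb Z}}
\def\BB{{\mathcal B}}
\def\OO{{\mathcal O}}
\def\NN{{\mathcal N}}
\def\WW{{\mathcal W}}
\def\PP{{\mathcal P}}
\def\one{{\bf 1}}
\def\fx{{\rm Fix}}
\def\maj{{\rm maj}}
\def\exc{{\rm exc}}
\def\cdes{{\rm cdes}}
\def\ades{{\rm ades}}
\def\fmaj{{\rm fmaj}}
\def\fexc{{\rm fexc}}
\def\dex{{\rm Dex}}
\def\cjl{S_{\lambda,j}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{notation}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Affine permutations, cyclic descents and cyclic sieving}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sagan, Shareshian and Wachs proved a cyclic sieving theorem for conjugation by the long cycle on the permutations of given cycle type and excedance number. It is shown that their theorem remains true when one also fixes the number of cyclic descents, together with the excedance and cyclic descent numbers of the individual cycles, and that it extends to all the groups $\zz_r\wr S_n$. For a suitable action and statistic, the long cycle can moreover be replaced by any element of $S_n$, though not by the whole group. The main tool is an affine form of the Gessel--Reutenauer bijection, which also gives a proof of Fulman's conjecture on affine shuffles of type $A$.
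\end{abstract}

\maketitle

\section{Introduction}

In \cite{SSW}, Sagan, Shareshian and Wachs use the Eulerian quasisymmetric functions $Q_{\lambda,j}$ of \cite{SW} to evaluate the polynomials
\[
a_{\lambda,j}(q):=\sum_{\sigma\in\cjl}q^{\maj(\sigma)-\exc(\sigma)}
\]
at roots of unity. Here $\cjl$ consists of the permutations in $S_n$ with cycle type $\lambda$ and $j$ excedances. Let $G_n$ be the group generated by $\gamma_n=(1,2,\dots,n)$, acting by conjugation. Their main theorem says that $(G_n,\cjl,a_{\lambda,j}(q))$ exhibits the cyclic sieving phenomenon of Reiner, Stanton and White \cite{RSW}.

Several related results have appeared since. Henderson and Wachs \cite{HW} constructed $S_n$-modules $V_{\lambda,j}$ with Frobenius characteristic $Q_{\lambda,j}$, and Hyatt \cite{Hy} introduced colored analogues of $Q_{\lambda,j}$. Ahlbach and Swanson \cite{AS} refined the cyclic sieving of words under rotation by fixing a ``cyclic descent type''. Most recently, Rozenfeld \cite{Ro} used conjugation by a Coxeter element to evaluate the flag major index enumerator of a conjugacy class of $\zz_r\wr S_n$ at a primitive $rn^{th}$ root of unity. We know of no earlier refinement of the theorem of \cite{SSW}. In this paper we strengthen it in three ways.

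\begin{notation}
The symbol $\omega_d$ stands for any root of unity of order exactly $d$. We write $\one(P)$ for $1$ if the statement $P$ holds, and for $0$ otherwise.
\end{notation}

The first way is to split $\cjl$ into smaller sets. Let $\cdes$ denote the number of cyclic descents. If $I$ is a union of cycles of $\sigma$, let $\sigma|_I$ be the restriction of $\sigma$ to $I$, with $I$ renumbered $1,\dots,|I|$ in increasing order. The {\it label} of a cycle $C$ of $\sigma$ is the triple
\[
\bigl(|C|,\ \exc(\sigma|_C),\ \cdes(\sigma|_C)\bigr).
\]
Fix any linear order on labels. For each label $\kappa$ occurring in $\sigma$, let $\sigma_\kappa$ be the restriction of $\sigma$ to the union of the cycles with label at most $\kappa$. The {\it profile} of $\sigma$ consists of the multiset of labels of its cycles and the numbers $\cdes(\sigma_\kappa)$. It determines the cycle type, $\exc(\sigma)$ and $\cdes(\sigma)$.

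\begin{thm}\label{main1}
Let $X$ be the set of all permutations in $S_n$ with a given profile. Then $X$ is stable under conjugation by $G_n$, and
\[
\Bigl(G_n,\ X,\ \sum_{\sigma\in X}q^{\maj(\sigma)-\exc(\sigma)}\Bigr)
\]
exhibits the cyclic sieving phenomenon.
\end{thm}

In particular, if $S_\lambda$ is the class of cycle type $\lambda$ and $\tau\in G_n$ has order $d$, then
\begin{equation}\label{fourstat}
\sum_{\sigma\in S_\lambda}\omega_d^{\maj(\sigma)-\exc(\sigma)}t^{\exc(\sigma)}p^{\cdes(\sigma)}
=\sum_{\sigma\in S_\lambda\cap C_{S_n}(\tau)}t^{\exc(\sigma)}p^{\cdes(\sigma)}.
\end{equation}
The theorem of \cite{SSW} is the case $p=1$. Our proof is independent of theirs and uses no symmetric functions.

The second way is to pass to the reflection groups $\zz_r\wr S_n$. Let $\fmaj$ and $\fexc$ be the flag major index and the flag excedance number, and let $\gamma_{r,n}$ be the Coxeter element defined in Section~\ref{defs}.

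\begin{thm}\label{main2}
Let $X$ consist of the elements of a conjugacy class of $\zz_r\wr S_n$ that have a given flag excedance number. Then $X$ is stable under conjugation by $\gamma_{r,n}$, and
\[
\Bigl(\langle\gamma_{r,n}\rangle,\ X,\ \sum_{\pi\in X}q^{\fmaj(\pi)-\fexc(\pi)}\Bigr)
\]
exhibits the cyclic sieving phenomenon.
\end{thm}

This evaluates the sums of \cite{Ro} at every $rn^{th}$ root of unity, primitive or not, in terms of centralizers. Theorems \ref{main1} and \ref{main2} both follow from one result on affine permutations, Theorem~\ref{affine}, which also contains the main theorem of \cite{AS}.

The third way is to change the acting group. The theorem of \cite{SSW} is equivalent to the statement that $V_{\lambda,j}$, restricted to $G_n$, is the permutation module on $\cjl$. The most one could ask is that all of $S_n$ act on $\cjl$ with the character of $V_{\lambda,j}$. This fails in general, but it holds for every cyclic subgroup. The statistic $\maj_\nu$ below is defined in (\ref{majnu}). It equals $\maj-\exc$ when $\nu$ is $(n)$ or $(n-1,1)$.

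\begin{thm}\label{main3}
\begin{enumerate}
\item Let $g\in S_n$ have cycle type $\nu$. For all $\lambda$ and $j$, some basis of $V_{\lambda,j}$ is permuted by $g$. Consequently $\langle g\rangle$ has an action on $\cjl$ for which $(\langle g\rangle,\cjl,\sum_{\sigma\in\cjl}q^{\maj_\nu(\sigma)})$ exhibits the cyclic sieving phenomenon.
\item If $n\ge6$ is divisible by $3$, then $V_{(n),3}$ is not a permutation module for $S_n$. It already fails to be one for a subgroup isomorphic to $\zz_3\times S_3$.
\end{enumerate}
\end{thm}

For general $g$, part (1) is an existence statement. We give the action explicitly only for $\nu=(n)$ and $\nu=(n-1,1)$. The conclusion that $V_{(n),j}$ need not be a permutation module is drawn in \cite[Section 2]{HW} from a failure of $h$-positivity. That reason excludes only actions whose stabilizers are Young subgroups, so we prove (2) directly.

Section~\ref{defs} contains definitions and the known results that we use. In Section~\ref{tech} we transfer cyclic sieving questions from affine permutations to necklaces, and in Section~\ref{necksec} we answer the basic question for necklaces. Theorems \ref{main1} and \ref{main2} are proved in Section~\ref{pfsec}, and Theorem~\ref{main3} in Section~\ref{cycsec}. Section~\ref{finsec} gives the action of order $n-1$ and the application to Fulman's conjecture.

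\section{Definitions, known facts and preliminary results}\label{defs}

\subsection{Cyclic sieving}
Suppose a finite cyclic group $G$ acts on a finite set $X$, and $P(q)$ is a polynomial. The triple $(G,X,P(q))$ {\it exhibits the cyclic sieving phenomenon} if $P(\omega_d)=|\fx(g)|$ whenever $g\in G$ has order $d$. The action need not be faithful.

A {\it weighted $\zz_m$-set} is a finite set $Y$ with a permutation $T$ satisfying $T^m=1$ and a weight $|y|\in\zz_m$ for each $y\in Y$. We say that $Y$ {\it sieves} if $\sum_y\omega_d^{|y|}=|\fx(T^{m/d})|$ for all $d\mid m$. In that case, for every $e\geq 1$,
\begin{equation}\label{powers}
\sum_{y\in Y}\omega_d^{e|y|}=|\fx(T^{em/d})|,
\end{equation}
because $\omega_d^e$ and $em/d\in\zz_m$ have the same order. Let ${\rm Sym}^uY$ be the set of $u$-element multisets from $Y$. On products and on multisets, weights are added and $T$ acts on every component.

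\begin{lemma}[see \cite{BER}]\label{closure}
If $Y$ and $Y'$ sieve, then so do $Y\times Y'$ and ${\rm Sym}^uY$.
\end{lemma}

\begin{proof}
For products, both sides of the defining equation are multiplicative. By (\ref{powers}), the permutation matrix of $T^{m/d}$ and the diagonal matrix with entries $\omega_d^{|y|}$ have the same eigenvalues. Hence their $u^{th}$ symmetric powers have the same trace.
\end{proof}

\subsection{Permutation statistics}
Write $[n]:=\{1,\dots,n\}$. The major index $\maj$ of a word $x_1\dots x_n$ is the sum of the $i<n$ with $x_i>x_{i+1}$. For $\sigma\in S_n$ with $n\ge2$, let $\cdes(\sigma)$ be the number of $i\in[n]$ with $\sigma(i)>\sigma(i+1)$, where $\sigma(n+1):=\sigma(1)$. For $n=1$ set $\cdes(\sigma):=1$.

An element $\pi\in\zz_r\wr S_n$ consists of $\sigma\in S_n$ and colors $\epsilon_1,\dots,\epsilon_n\in\{0,\dots,r-1\}$. Put $\pi_i:=\sigma(i)-n\epsilon_i$. We regard $\pi$ as the permutation of $\zz_{rn}$ that commutes with adding $n$ and sends $i$ to $\pi_i$ for $i\in[n]$. The Coxeter element $\gamma_{r,n}$ is $i\mapsto i+1$. Let $\exc(\pi)$ be the number of $i\in[n]$ with $\pi_i>i$, and set
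\[
\fmaj(\pi):=r\,\maj(\pi_1\dots\pi_n)+\sum_i\epsilon_i,\qquad
\fexc(\pi):=r\,\exc(\pi)+\sum_i\epsilon_i
\]
(see \cite{AR,Hy}). For $r=1$ these are $\maj$ and $\exc$. The conjugacy class of $\pi$ is determined by the multiset of pairs (length, color sum modulo $r$) of its cycles.

\subsection{Affine permutations}
Fix $r\ge1$. Let $\BB_n$ be the set of bijections $f:\zz\to\zz$ such that
\[
f(i+n)=f(i)+n\quad\mbox{and}\quad i-rn<f(i)\le i\qquad\mbox{for all }i.
\]
For $r=1$ these are a variant of the bounded affine permutations of \cite{KLS}. Set
\[
D(f):=\{i\in[n]:f(i)>f(i+1)\},\qquad \ades(f):=|D(f)|,
\]
and $\maj(f):=\maj(f(1)\dots f(n))$. The group $\zz_n$ acts on $\BB_n$ through the {\it rotation} $(\rho f)(i):=f(i+1)-1$. Rotation shifts $D(f)$ by $-1$ modulo $n$, so
\begin{equation}\label{rot}
\ades(\rho f)=\ades(f),\qquad \maj(\rho f)\equiv\maj(f)-\ades(f)\pmod n.
\end{equation}
This congruence, in the language of colored permutations, is the basis of \cite{Ro}.

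A {\it cycle} of $f$ is an orbit $C\subseteq\zz$ of the group generated by $f$ and $i\mapsto i+n$. Its {\it length} is $\ell:=|C\cap[n]|$, and its {\it winding number} is
\[
b:=\frac1n\sum_{i\in C\cap[n]}(i-f(i)).
\]
Thus $f^\ell(i)=i-bn$ for $i\in C$, and $0\le b<r\ell$.

Let $I$ be a nonempty union of cycles, let $n'=|I\cap[n]|$, and let $\iota:\zz\to I$ be the increasing bijection with $\iota([n'])=I\cap[n]$. Define $f|_I:=\iota^{-1}f\iota\in\BB_{n'}$. The {\it label} of a cycle $C$ is $(\ell,b,\ades(f|_C))$. The restrictions $f_\kappa$ and the {\it profile} of $f$ are defined as in the Introduction, with $\ades$ in place of $\cdes$. Since $(\rho f)|_{I-1}$ is either $f|_I$ or $\rho(f|_I)$, rotation preserves profiles.

For $\pi\in\zz_r\wr S_n$, let $f_\pi$ be the unique element of $\BB_n$ congruent to $\pi$ modulo $rn$. The map $\pi\mapsto f_\pi$ is a bijection, and it turns conjugation by $\gamma_{r,n}$ into $\rho$.

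\begin{lemma}\label{lift}
\begin{enumerate}
\item The winding number of a cycle of $f_\pi$ is the color sum of the corresponding cycle of $\pi$ plus $r$ times its number of excedances.
\item We have $\fmaj(\pi)-\fexc(\pi)=r\,\maj(f_\pi)$.
\item If $r=1$, then $\ades(f_\sigma)=\cdes(\sigma)-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\delta_i=\one(\pi_i>i)$, so that $\delta_n=0$. For $i\in[n]$ we have $f_\pi(i)=\pi_i-rn\delta_i$, which gives (1).

If $\delta_i=1$ and $\delta_{i+1}=0$, then $\pi_i>\pi_{i+1}$ and $f_\pi(i)<f_\pi(i+1)$. If $\delta_i=0$ and $\delta_{i+1}=1$, both inequalities are reversed. Hence, for $1\le i<n$,
\begin{equation}\label{local}
\one(i\in D(f_\pi))=\one(\pi_i>\pi_{i+1})-\delta_i+\delta_{i+1}.
\end{equation}
Multiplying by $i$ and summing gives $\maj(f_\pi)=\maj(\pi_1\dots\pi_n)-\exc(\pi)$, which is (2).

Part (3) is clear for $n=1$. For $n\geq2$, note that $\delta_1=0$ only if $\sigma(1)=1$. Therefore $\one(n\in D(f_\sigma))=\one(\sigma(n)>\sigma(1))-1+\delta_1$. Adding this to the equations (\ref{local}) gives (3).
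\end{proof}

\subsection{The Eulerian quasisymmetric functions}
This subsection is needed only in Sections \ref{cycsec} and \ref{finsec}. Our notation for symmetric functions is that of \cite{EC2}, and $A_l(t)$ is the Eulerian polynomial.

Take $r=1$. The set $\dex(\sigma)$ of \cite{SW} is $D(f_\sigma)\cap[n-1]$, since the barred letter $\bar x$ used there plays the role of $x-n$. By definition, $Q_{\lambda,j}=\sum_{\sigma\in\cjl}F_{\dex(\sigma)}$, where $F$ denotes a fundamental quasisymmetric function. Put
\[
Q_\lambda(t):=\sum_jQ_{\lambda,j}t^j,\qquad Q_n(t):=\sum_{\lambda\vdash n}Q_\lambda(t),\qquad [k]_t:=\frac{1-t^k}{1-t}.
\]
We use the following known facts.

\begin{enumerate}
\item[(F1)] \cite[Corollary 6.1]{SW} If $\lambda$ has $m_i$ parts equal to $i$, then $Q_\lambda(t)=\prod_ih_{m_i}[Q_{(i)}(t)]$.
\item[(F2)] \cite[Proposition 6.6]{SW} At cycle type $\nu=(\nu_1,\dots,\nu_l)$, the character corresponding to $Q_n(t)$ has value $A_l(t)\prod_i[\nu_i]_t$.
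\item[(F3)] \cite[Theorem 4.1]{SSW} Let $1\le j\le n-1$. At cycle type $\nu$, the character of $V_{(n),j}$ vanishes if $\gcd(j,\nu_1,\dots,\nu_l)>1$. Otherwise it is the coefficient of $t^j$ in
\[
tA_{l-1}(t)\prod_i[\nu_i]_t=\prod_i(1-t^{\nu_i})\sum_{k\ge1}k^{l-1}t^k.
\]
\item[(F4)] \cite[Proposition 2.2]{HW} With $E:=\sum_{i\ge2}t[i-1]_th_i$,
\[
\sum_{n\ge2}Q_{(n)}(t)=\sum_{d,k\ge1}\frac{\mu(d)}{dk}\,p_d[E]^k.
\]
\end{enumerate}

Let $g\in S_n$ have cycle type $\nu$ and order $M$. If $i=\nu_1+\dots+\nu_{u-1}+i'$ with $1\le i'\le\nu_u$, put $b_\nu(i):=i'M/\nu_u$. Define
\begin{equation}\label{majnu}
\maj_\nu(\sigma):=\sum_{i\in\dex(\sigma)}b_\nu(i).
\end{equation}
Stembridge \cite[Theorem 3.3]{St} shows that the eigenvalues of $g$ on an irreducible $S_n$-module are the numbers $\prod_{i\in{\rm Des}(U)}\omega_M^{b_\nu(i)}$, as $U$ runs over the standard tableaux of the corresponding shape. A Schur function is the sum of the $F_{{\rm Des}(U)}$, and the $F_S$ are linearly independent. Hence, for all $s$,
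\begin{equation}\label{trace}
{\rm tr}(g^s,V_{\lambda,j})=\sum_{\sigma\in\cjl}\omega_M^{s\,\maj_\nu(\sigma)}.
\end{equation}

\section{A necklace technique}\label{tech}

We adapt the bijection of Gessel and Reutenauer \cite{GR} to affine permutations. For $r=1$ the resulting multisets of necklaces are a form of the ornaments of \cite{SW}. What we gain is a cyclic group acting on them. The compatibility of the classical bijection with restriction to cycles is developed in \cite{AEGR}.

Fix $m\ge1$. A {\it pair of level $m$} is $(f,a)$, where $f\in\BB_n$, the map $a:\zz\to\zz$ is weakly increasing with $a(i+n)=a(i)+m$, and $f$ is increasing on each fiber of $a$. Equivalently, the increments $c_i:=a(i+1)-a(i)$ are $n$-periodic and satisfy
\begin{equation}\label{incr}
c_i\ge\one(i\in D(f))\ \mbox{ for }i\in[n],\qquad c_1+\dots+c_n=m.
\end{equation}
Set $|a|:=a(1)+\dots+a(n)$ and
\[
R(f,a):=(\rho f,\ i\mapsto a(i+1)),\qquad T(f,a):=(f,a+1).
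\]
These operators commute, and $R^n=T^m$. The operator $R$ adds $m$ to $|a|$, while $T$ adds $n$. So if $X\subseteq\BB_n$ is $\rho$-stable, the set $\OO_m(X)$ of $R$-orbits of pairs with $f\in X$ is a weighted $\zz_m$-set, with weight $|a|$ modulo $m$.

Call a $\rho$-stable set $X\subseteq\BB_n$ {\it good} if, for every $h$, the set $X_h:=\{f\in X:\ades(f)=h\}$ exhibits the cyclic sieving phenomenon with group $\zz_n$ and polynomial $\sum_{f\in X_h}q^{\maj(f)}$. If $X$ is good, then so is each $X_h$.

\begin{prop}\label{transfer}
A $\rho$-stable set $X\subseteq\BB_n$ is good if and only if $\OO_m(X)$ sieves for every $m\ge1$.
\end{prop}

\begin{proof}
Let $d\mid m$ and $\omega=\omega_d$. Write $L_m$ for the sum of $\omega^{|a|}$ over $\OO_m(X)$, and $K_m$ for the number of fixed points of $T^{m/d}$ in $\OO_m(X)$. The orbit of $(f,a)$ is fixed exactly when $T^{m/d}(f,a)=R^k(f,a)$ for some $k$, and comparing the values of $|a|$ forces $k=n/d$. If $d\nmid n$, it follows that $K_m=0$. In this case $L_m=0$ as well, because applying $T$ gives $L_m=\omega^nL_m$.

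Now let $n=dk$, and let $\PP$ be the set of pairs of level $m$ with $f\in X$. Each of $\langle R\rangle$ and $\langle T\rangle$ acts freely on $\PP$, and $R^n=T^m$. Hence a function $\phi$ on $\PP$ that is invariant under both satisfies
\begin{equation}\label{double}
n\sum_{\PP/\langle R\rangle}\phi=m\sum_{\PP/\langle T\rangle}\phi.
\end{equation}
We represent each $T$-orbit by its member with $a(1)=0$. This member is determined by $f$ and the increments (\ref{incr}), and it has
\[
|a|=\sum_{i=1}^n(n-i)c_i\equiv-\sum_{i=1}^nic_i\pmod d.
\]
Apply (\ref{double}) with $\phi=\omega^{|a|}$. Since $\prod_{i=1}^n(1-\omega^{-i}x)=(1-x^d)^k$, we get
\[
\frac nmL_m=[x^m]\frac{U(x)}{(1-x^d)^k},\qquad U(x):=\sum_{f\in X}\omega^{-\maj(f)}x^{\ades(f)},
\]
where $[x^m]$ extracts the coefficient of $x^m$.

The orbit of $(f,a)$ is fixed by $T^{m/d}$ if and only if $\rho^kf=f$ and the increments $c_i$ have period $k$. Applying (\ref{double}) to the indicator function of this condition gives
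\[
\frac nmK_m=[x^m]\frac{V(x)}{(1-x^d)^k},\qquad V(x):=\sum_{f\in X,\ \rho^kf=f}x^{\ades(f)}.
\]

Both $U$ and $V$ are polynomials in $x^d$. For $V$ this holds because $D(f)$ is $k$-periodic when $\rho^kf=f$. For $U$ it holds because (\ref{rot}) gives $U(x)=U(\omega x)$. Moreover $U(0)=V(0)$, since an $f$ without descents is a translation, and so is fixed by $\rho$ and has major index $0$. Therefore $L_m=K_m$ for all positive multiples $m$ of $d$ if and only if $U=V$. The set $X$ is good precisely when $U=V$ for all $d\mid n$ and all choices of $\omega$.
\end{proof}

We next describe $\OO_m(X)$ in another way. A {\it walk} is an integer sequence $w=(w_0,w_1,\dots)$ whose {\it steps} $s_t:=w_{t-1}-w_t$ form a periodic sequence, lie in $\{0,\dots,rm\}$, and are not all equal to $rm$. The shift $\theta w:=(w_1,w_2,\dots)$ permutes the walks and commutes with adding a constant to all terms.

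A {\it necklace} is an orbit $N$ of walks under the group generated by $\theta$ and $w\mapsto w+m$. Its {\it length} is the least $\ell\ge1$ such that $\theta^\ell w=w-bm$ for some integer $b$, and this $b$ is its {\it winding number}. Exactly $\ell$ walks in $N$ have $0\le w_0<m$. The {\it weight} of $N$ is
\[
|N|:=w_0+\dots+w_{\ell-1}\in\zz_m.
\]
The operator $T$ acts on necklaces by $w\mapsto w+1$.

Given a pair $(f,a)$ and $i\in\zz$, put ${\bf w}(i):=(a(i),a(f(i)),a(f^2(i)),\dots)$. Then
\[
{\bf w}(f(i))=\theta{\bf w}(i),\qquad {\bf w}(i+n)={\bf w}(i)+m.
\]
The steps of ${\bf w}(i)$ lie in $\{0,\dots,rm\}$ because $a$ is weakly increasing. If the cycle of $i$ has length $\ell$ and winding number $b$, the steps have period $\ell$ and average $bm/\ell<rm$. So ${\bf w}(i)$ is a walk, and every cycle of $f$ determines a necklace. Let $\Phi(f,a)$ be the multiset of these necklaces.

\begin{prop}\label{bij}
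The map $\Phi$ induces a bijection from $\OO_m(\BB_n)$ to the set of multisets of necklaces of total length $n$. It preserves weights and commutes with $T$. Each cycle has the same length and winding number as its necklace. If $I$ is a union of cycles, then $(f|_I,a\circ\iota)$ is a pair of level $m$, and its image consists of the necklaces of the cycles in $I$.
\end{prop}

\begin{proof}
Suppose $i<i'$, and suppose ${\bf w}(i)$ and ${\bf w}(i')$ agree in their first $t$ terms. Since $f$ increases on the fibers of $a$, we get $f^t(i)<f^t(i')$, and so $a(f^t(i))\le a(f^t(i'))$. Hence ${\bf w}$ is weakly increasing for the lexicographic order.

For a walk $w$, let $J(w)$ be the finite set ${\bf w}^{-1}(w)$. Then $f$ maps $J(w)$ increasingly into $J(\theta w)$, and $J(w+m)=J(w)+n$. As $\theta^\ell w=w-bm$ for suitable $\ell$ and $b$, the size of $J(w)$ is a constant $u_N$ on each necklace $N$. Consequently $f$ and $i\mapsto i+n$ both preserve the rank of an integer within its set $J(w)$.

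Sending $i$ to ${\bf w}(i)$ together with this rank gives an order isomorphism from $\zz$ to the lexicographically ordered set
\[
Z:=\{(w,u): w\in N\mbox{ for some necklace }N,\ 1\le u\le u_N\}.
\]
Under it, $f$, translation by $n$, and $a$ become respectively
\begin{equation}\label{model}
(w,u)\mapsto(\theta w,u),\qquad (w,u)\mapsto(w+m,u),\qquad (w,u)\mapsto w_0.
\end{equation}
Thus $N$ occurs $u_N$ times in $\Phi(f,a)$, and lengths and winding numbers are preserved. Also $\Phi(f,a)$ determines $(f,a)$ up to the choice of an order isomorphism $\zz\to Z$, that is, up to a power of $R$.

Conversely, let multiplicities $u_N$ of total length $n$ be given, and form $Z$. It has $n$ elements with $0\le w_0<m$. So there is an order isomorphism $\zz\to Z$, and it turns translation by $n$ into the second map in (\ref{model}). Define $f$ and $a$ by the other two maps. Then $a$ is weakly increasing, and $f$ is a bijection that increases on the fibers of $a$. Every walk satisfies $w-rm\le\theta w\le w$ termwise, with $\theta w\ne w-rm$. Hence $f\in\BB_n$, and $\Phi(f,a)$ is the given multiset.

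The assertions about weights, $T$ and restrictions now follow from the definition of ${\bf w}$.
\end{proof}

\section{The sieving of necklaces}\label{necksec}

Let $\NN(\ell,b)$ be the set of necklaces of length $\ell$ and winding number $b$, at the fixed level $m$.

\begin{thm}\label{necklaces}
For $0\le b<r\ell$, the weighted $\zz_m$-set $\NN(\ell,b)$ sieves.
\end{thm}

\begin{proof}
Let $d\mid m$ and $\omega=\omega_d$. Let $\WW$ be the set of walks with $0\le w_0<m$ and $\theta^\ell w=w-bm$. Such a walk is given by $w_0$ and any steps $s_1,\dots,s_\ell\in\{0,\dots,rm\}$ with sum $bm$. Let $\WW_d$ be the subset on which the steps have period $\ell/d$, with $\WW_d=\emptyset$ if $d\nmid\ell$. We first show that
\begin{equation}\label{key}
\sum_{w\in\WW}\omega^{w_0+\dots+w_{\ell-1}}=|\WW_d|.
\end{equation}
The exponent equals $\ell w_0-\sum_{t=1}^\ell(\ell-t)s_t$. If $d\nmid\ell$, the sum over $w_0$ vanishes. If $d\mid\ell$, then, since $\omega^{rm}=1$, the left side of (\ref{key}) is
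\[
m\,[z^{bm}]\prod_{t=1}^\ell\frac{1-\omega^tz^{rm+1}}{1-\omega^tz}
=m\,[z^{bm}]\bigl(1+z^d+\dots+z^{drm}\bigr)^{\ell/d}=|\WW_d|.
\]

We now group both sides of (\ref{key}) by necklaces. Each $w\in\WW$ lies in a necklace $N\in\NN(\ell/e,b/e)$ for a unique common divisor $e$ of $\ell$ and $b$. Every such $N$ contains $\ell/e$ members of $\WW$, and each of these has $w_0+\dots+w_{\ell-1}\equiv e|N|\pmod m$.

For such a $w$, let $\ell_0$ be the least period of the steps, and let $o$ be the order of $w_0-w_{\ell_0}$ in $\zz_m$. The sequence $w-\theta^tw$ is constant exactly when $\ell_0\mid t$, and the constant is then $(t/\ell_0)(w_0-w_{\ell_0})$. Hence $N$ has length $o\ell_0$, so that $\ell=eo\ell_0$, and the stabilizer of $N$ in $\zz_m$ has order $o$. Therefore
\[
T^{em/d}N=N\iff d\mid eo\iff d\mid \ell/\ell_0\iff w\in\WW_d.
\]
Equation (\ref{key}) thus becomes
\[
\sum_{e}\frac\ell e\sum_{N\in\NN(\ell/e,b/e)}\omega^{e|N|}
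=\sum_{e}\frac\ell e\,\bigl|\{N\in\NN(\ell/e,b/e):T^{em/d}N=N\}\bigr|.
\]
By induction on $\ell$ and (\ref{powers}), the terms with $e>1$ agree. So the terms with $e=1$ agree, as required.
\end{proof}

\section{The proofs of Theorems \ref{main1} and \ref{main2}}\label{pfsec}

\begin{thm}\label{affine}
Let $r\geq1$, and let $X$ be the set of all elements of $\BB_n$ with a given profile. Then $(\zz_n,X,\sum_{f\in X}q^{\maj(f)})$ exhibits the cyclic sieving phenomenon.
\end{thm}

\begin{proof}
Let $Y\subseteq\BB_\ell$ consist of the elements that have a single cycle, with winding number $b$. Proposition~\ref{bij} identifies $\OO_m(Y)$ with $\NN(\ell,b)$. By Theorem~\ref{necklaces} and Proposition~\ref{transfer}, $Y$ is good. Hence for each label $\kappa=(\ell,b,h)$, the set $Y_\kappa:=Y_h$ is good. By Proposition~\ref{transfer} again, $\OO_m(Y_\kappa)$ sieves for every $m$. We regard its elements as the necklaces with label $\kappa$. By the last assertion of Proposition~\ref{bij}, a cycle of any pair has the same label as its necklace.

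We proceed by induction on the number of distinct labels in the profile. Let $\kappa$ be the largest label, and let $u$ be its multiplicity. Deleting the copies of $\kappa$ and the number $\ades(f_\kappa)$ from the profile leaves the profile of a smaller class $X'$. By induction, and because $\ades$ is constant on $X'$, this class is good.

Let $\widehat X$ be the set of $f\in\BB_n$ that have exactly $u$ cycles with label $\kappa$ and whose restriction to the remaining cycles lies in $X'$. This set is $\rho$-stable. Separate the necklaces with label $\kappa$ from the others. By Proposition~\ref{bij}, this gives an isomorphism of weighted $\zz_m$-sets
\[
\OO_m(\widehat X)\cong\OO_m(X')\times{\rm Sym}^u\,\OO_m(Y_\kappa).
\]
If $\kappa$ is the only label, then $X'$ and the first factor are omitted. By Lemma~\ref{closure}, $\OO_m(\widehat X)$ sieves for every $m$, so $\widehat X$ is good. Finally $X=\widehat X_{h'}$, where $h'$ is the value of $\ades(f_\kappa)=\ades(f)$ prescribed by the profile.
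\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Take $r=1$. The map $\sigma\mapsto f_\sigma$ commutes with restriction to unions of cycles. By Lemma~\ref{lift}, it carries profile classes to profile classes and $\maj-\exc$ to $\maj$. Now apply Theorem~\ref{affine}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
By Lemma~\ref{lift}(1), the profile of $f_\pi$ determines both the conjugacy class of $\pi$ and $\fexc(\pi)$. So $X$ corresponds to a union of profile classes in $\BB_n$. By Lemma~\ref{lift}(2), the value of the given polynomial at $\omega_{rn}^s$ is $\sum_{\pi\in X}(\omega_{rn}^r)^{s\,\maj(f_\pi)}$. Since $\omega_{rn}^r$ has order $n$, Theorem~\ref{affine} shows that this is the number of fixed points of $\rho^s$, that is, of $\gamma_{r,n}^s$.
\end{proof}

\begin{remark}
A word $x_1\dots x_n$ on the alphabet $[r]$ corresponds to the $f\in\BB_n$ with $f(i)=i-n(r-x_i)$. All cycles of $f$ have length $1$, rotation of $f$ is rotation of the word, and $D(f)$ is the cyclic descent set of the word. If the labels are ordered as the letters are, the profile records the content and the cyclic descent type. Theorem~\ref{affine} then becomes the main theorem of \cite{AS}, which suggested our use of the restrictions $f_\kappa$.
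\end{remark}

\begin{remark}
Theorem~\ref{main1} cannot be refined to single orbits. The nine transpositions in $S_6$ with three cyclic descents form a profile class. It consists of the orbits of $(1,3)$ and $(1,4)$, whose polynomials are $q^2+2q^4+2q^6+q^8$ and $q^3+q^5+q^7$. At $q=-1$ these take the values $6$ and $-3$, whereas $\gamma_6^3$ has $0$ and $3$ fixed points in the two orbits.
\end{remark}

\section{The proof of Theorem \ref{main3}}\label{cycsec}

Call a module for a finite group {\it locally permutation} if each group element permutes some basis of it.

\begin{lemma}\label{onecycle}
Every $V_{(n),j}$ is locally permutation.
\end{lemma}

\begin{proof}
We may assume $1\le j\le n-1$, since in the other cases the module is trivial or zero. Let $\chi$ be its character, and let $g$ have cycle type $\nu$ and order $M$. For $e\mid M$, set
\[
n_e:=\sum_{s\mid e}\mu(e/s)\chi(g^s).
\]
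For a permutation character, the corresponding sum counts the points that lie in $\langle g\rangle$-orbits of size $e$. By M\"obius inversion it therefore suffices to show that each $n_e$ is a nonnegative multiple of $e$ (compare \cite{AA}). Now $Q_{(n),j}$ is an integer combination of the $h_\alpha$, so $\chi$ is an integer combination of permutation characters. Hence $e\mid n_e$.

Let $\psi$ be the class function on $S_n$ whose Frobenius characteristic is the degree $n$ part of $[t^j]\sum_kE^k/k$. It is a nonnegative rational combination of permutation characters. The terms of (F4) with a given $d>1$ involve $t^jp_\alpha$ only when $d$ divides $j$ and every part of $\alpha$. So $\chi=\psi$ at each cycle type $\alpha$ with $\gcd(j,\alpha_1,\alpha_2,\dots)=1$. At all other cycle types $\chi=0$, by (F3).

Let $N$ be the largest divisor of $\gcd(\nu_1,\nu_2,\dots)$ whose prime factors all divide $j$. The cycle lengths of $g^s$ are the numbers $\nu_i/\gcd(\nu_i,s)$. They have no prime factor in common with one another and with $j$ exactly when $N\mid s$. Thus $\chi(g^s)=\one(N\mid s)\,\psi(g^s)$. It follows that $n_e=0$ if $N\nmid e$, while for $e=Ne'$,
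\[
n_e=\sum_{s\mid e'}\mu(e'/s)\,\psi\bigl((g^N)^s\bigr).
\]
This is a nonnegative combination of numbers of points in $\langle g^N\rangle$-orbits of size $e'$. Hence $n_e\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
(1) By (F1), $Q_{\lambda,j}$ is a sum of products of plethysms $h_u[Q_{(\ell),b}]$. So $V_{\lambda,j}$ is a direct sum of modules induced from outer tensor products of the $S_\ell\wr S_u$-modules $V_{(\ell),b}^{\otimes u}$.

Each $V_{(\ell),b}^{\otimes u}$ is locally permutation. Indeed, an element of $S_\ell\wr S_u$ is conjugate to one that has, on each cycle of its image in $S_u$, at most one nontrivial component $y\in S_\ell$. In all tensor factors belonging to that cycle, use one basis permuted by $y$, as provided by Lemma~\ref{onecycle}. The resulting tensor basis is permuted.

Being locally permutation is clearly preserved by direct sums and outer tensor products. It is preserved by induction because of Mackey's formula, since subgroups of cyclic groups are cyclic. Hence $g$ permutes a basis of $V_{\lambda,j}$. By (\ref{trace}) with $s=0$, this basis has $|\cjl|$ elements. Transport the action to $\cjl$. Then (\ref{trace}) is the required cyclic sieving identity.

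(2) Write $n=3k$, and let $\chi$ be the character of $V_{(n),3}$. Choose $y$ of cycle type $3^{k-1}1^3$, and let $\Sigma$ be the symmetric group on its three fixed points. Suppose that $\langle y\rangle\times\Sigma$ acts on a set with character $\chi$. Let $Y$ be the set of fixed points of $y$, on which $\Sigma$ acts.

A $3$-cycle $z\in\Sigma$ has no fixed point in $Y$, because $\chi(yz)=0$ by (F3). So the three transpositions in $\Sigma$ have pairwise disjoint fixed sets in $Y$. For a transposition $\tau\in\Sigma$ we have $\langle y,\tau\rangle=\langle y\tau\rangle$, so its fixed set in $Y$ has size $\chi(y\tau)$. Hence $3\chi(y\tau)\le\chi(y)$. But (F3) gives
\[
\chi(y)=3^{k+1}-3\cdot2^{k+1}+3,\qquad \chi(y\tau)=3^k-2^k-1.
\]
Thus $3\chi(y\tau)-\chi(y)=3\cdot2^k-6$, which is positive for $k\ge2$. This is a contradiction.
\end{proof}

\section{Some additional results}\label{finsec}

We first make the action in Theorem~\ref{main3}(1) explicit for $\nu=(n-1,1)$. For $\lambda=(n)$, the proposition below is equivalent to \cite[Corollary 6.4]{SSW}.

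Let $n\geq2$. Write the cycle of $\sigma\in S_n$ that contains $n$ as $(n,x_1,\dots,x_s)$, and put $B=\{x_1,\dots,x_s\}$. Cut the word $x_1\dots x_s$ before each left-to-right minimum and read the pieces as cycles. This is Foata's fundamental transformation. It produces a permutation $\sigma'$ of $B$ whose excedances correspond to the ascents of the word. Let $\sigma''$ be the restriction of $\sigma$ to $[n-1]\setminus B$. Then $\sigma\mapsto(B,\sigma',\sigma'')$ is a bijection onto the set of all such triples, and
\[
\exc(\sigma)=\exc(\sigma')+\exc(\sigma'')+\one(s>0).
\]
Let $G_{n-1}$ act by rotating $B$ and conjugating $\sigma'$ and $\sigma''$. This preserves the length and the excedance number of every cycle of $\sigma'$ and $\sigma''$, so it defines an action on $\cjl$.

\begin{prop}
With this action, $(G_{n-1},\cjl,a_{\lambda,j}(q))$ exhibits the cyclic sieving phenomenon for all $\lambda\vdash n$ and all $j$.
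\end{prop}

\begin{proof}
Let $n-1=dk$. By (\ref{trace}), $\sum_ja_{\lambda,j}(\omega_d)t^j$ is the character of $\partial Q_\lambda(t)/\partial p_1$ at cycle type $d^k$. By (F2) and (F3), $\partial Q_{(s+1)}(t)/\partial p_1=tQ_s(t)$ for $s>0$. So (F1) gives
\[
\frac{\partial Q_\lambda(t)}{\partial p_1}=\sum_{s}t^{\one(s>0)}\,Q_s(t)\,Q_{\lambda\setminus(s+1)}(t),
\]
where $s+1$ runs over the distinct parts of $\lambda$, and $Q_0(t)=Q_\emptyset(t)=1$.

The character of the product $Q_s(t)Q_{\lambda\setminus(s+1)}(t)$ at $d^k$ vanishes unless $d\mid s$. When $d\mid s$, it is $\binom k{s/d}$ times the product of the characters of the two factors at $d^{s/d}$ and $d^{k-s/d}$. The binomial coefficient counts the $\gamma_{n-1}^k$-stable sets $B$ of size $s$. After renumbering, $\gamma_{n-1}^k$ acts on $B$ and on its complement as a rotation of order $d$. So by (\ref{fourstat}) and (\ref{trace}), the two characters enumerate by excedances the $\sigma'$ and the $\sigma''$ that commute with $\gamma_{n-1}^k$.
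\end{proof}

We end with an application of Proposition~\ref{bij}. Let $n\ge2$, and let $q$ now denote a prime power. The {\it affine $q$-shuffle} of type $A$ (see \cite[Section 2]{Fu}) gives $\sigma^{-1}\in S_n$ probability $q^{1-n}$ times the number of $v\in\zz^n$ such that
\begin{equation}\label{cellini}
v_1+\dots+v_n=0,\qquad v_1\ge\dots\ge v_n\ge v_1-q,
\end{equation}
with the $i^{th}$ inequality strict whenever $i$ is a cyclic descent of $\sigma$. Fulman conjectured the following statement and gave evidence for it in \cite{Fu}. We have not found a proof in the literature. The link between cycles and periodic orbits of $x\mapsto qx$ that we use is classical; see \cite{PZ}.

\begin{thm}
The cycle type of an affine $q$-shuffle is distributed as the list of degrees of the irreducible factors of a uniformly random monic polynomial of degree $n$ over ${\mathbb F}_q$ with constant term $1$.
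\end{thm}

\begin{proof}
Take $r=1$ and $m=q-1$. Given $\sigma$ and $v$, let $f=f_\sigma$. Define $a(i)=\one(\sigma(i)>i)-v_i$ for $i\in[n]$, and extend by $a(i+n)=a(i)+m$. The function $f+na$ equals $\sigma(i)-nv_i$ on $[n]$, and it grows by $qn$ over each period. So the inequalities in (\ref{cellini}), with the prescribed strictness, say that $f+na$ is strictly increasing. Since $-n<f(i+1)-f(i)\le n$, this is equivalent to (\ref{incr}).

The equation in (\ref{cellini}) says that $|a|=\exc(\sigma)$. An $R$-orbit contains exactly one such pair if $|a|\equiv\exc(\sigma)\pmod m$, and none otherwise. By Proposition~\ref{bij}, the pairs $(\sigma,v)$ with $\sigma\in S_\lambda$ therefore correspond to the multisets of necklaces that have lengths $\lambda$ and whose total weight is congruent to their total winding number modulo $m$.

For a walk $w$, put $x(w):=\sum_{t\ge0}w_tq^{-t-1}$. Then
\[
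mx(w)=w_0-\sum_{t\ge1}s_tq^{-t},\qquad x(\theta w)=qx(w)-w_0,\qquad x(w+m)=x(w)+1.
\]
The steps $s_t$ are the digits of an arbitrary purely periodic base $q$ expansion other than $0.mmm\dots$. So the first equation shows that $x$ is a bijection from the walks to the group $A$ of rationals with denominator prime to $q$. By the other two equations, necklaces correspond to orbits of multiplication by $q$ on $A/\zz$. As $A/\zz$ is isomorphic to the multiplicative group of $\overline{\mathbb F}_q$, the necklaces of length $\ell$ correspond to the monic irreducible polynomials of degree $\ell$ with nonzero constant term.

Summing the second equation around a necklace of length $\ell$ and winding number $b$ gives
\[
m\sum_{t=0}^{\ell-1}x(\theta^tw)=w_0+\dots+w_{\ell-1}-b.
\]
Hence the congruence above says that the product of all the roots of the corresponding polynomial $P(z)$ is $1$. Replacing $P(z)$ by $(-1)^nP(-z)$ gives the monic polynomials with constant term $1$ and the same factor degrees. There are $q^{n-1}$ monic polynomials of degree $n$ with constant term $1$, and the theorem follows.
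\end{proof}

\end{document}
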